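\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}

\title[The Green functions beyond $\C$-convexity]{The ratio of the Green functions beyond $\C$-convexity, and a counterexample of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N. Nikolov and P.J. Thomas found the sharp upper bound for the ratio of the pluricomplex and the classical Green functions on locally $\C$-convexifiable domains of finite type. We prove such a bound on every pseudoconvex domain of finite type which has uniform local supporting complex hypersurfaces. The exponent is sharp for their class and in dimension two. The result covers all smooth bounded pseudoconvex domains of type at most four in $\C^2$. For each even type greater than four, we give a pseudoconvex domain in $\C^2$ on which the ratio is unbounded even away from the diagonal.
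\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Green functions.}
Let $D\subset\C^n$, $n\ge2$, be a bounded domain. We denote by $G_D$ its negative Green function for the Laplacian of $\R^{2n}$, and by
$$
g_D(z,w)=\sup\{u(z): u\in PSH(D),\ u\le0,\ u\le\log|\cdot-w|+O(1)\}
$$
its pluricomplex Green function with pole at $w$.

Following work of M. Carlehed \cite{Ca} on strictly pseudoconvex domains and of B.-Y. Chen \cite{Ch} on locally convexifiable ones, N. Nikolov and P.J. Thomas \cite[Theorem 3]{NT} proved that
\begin{equation}\label{nt}
\frac{g_D(z,w)}{G_D(z,w)}\le C|z-w|^{2(n-2m)},\quad z,w\in D,\ z\ne w,
\end{equation}
if $D$ is smooth, locally $\C$-convexifiable and of type $2m$. Their proof depends on Lempert's theorem, which makes the local Green functions symmetric.

On more general pseudoconvex domains, the decay of $g_D$ as the pole tends to the boundary was studied in \cite{Co,DH,Bl,He}, but the estimates found there are too weak to bound $g_D/G_D$. Recent precise results concern convex domains of finite type \cite{ABF} and non-pseudoconvex boundary points \cite{EN}. We know of no earlier extension of \eqref{nt} to a larger class.

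Here we remove the convexity assumption, by an argument which does not use Lempert's theorem. We also show that finite type alone is not enough, and we find exactly the types for which it is enough in $\C^2$.

\subsection{Domains in $\C^n$.}
Smooth means $\mathcal C^\infty$-smooth. The type of a domain is the supremum of the D'Angelo types of its boundary points. A domain is \emph{$\C$-convex} if its non-empty sections by complex lines are connected and simply connected. It is \emph{locally $\C$-convexifiable} if each boundary point has a neighborhood $U$ and a holomorphic embedding $\Phi:U\to\C^n$ with $\Phi(D\cap U)$ $\C$-convex. We write $\delta=\delta_D$ for the distance to $\partial D$, and $B(z,r)$ for open balls.

\begin{definition}
Let $D$ be a bounded $\mathcal C^2$-smooth domain, and let $\mu\ge2$.

$D$ satisfies $(W_\mu)$ if each boundary point has a neighborhood $U$ and a constant $c>0$ such that, for all small $t>0$, there is a function
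$$
\lambda_t:\{z\in D\cap U:\delta(z)<t\}\to[0,1]
$$
for which $\lambda_t-ct^{-2/\mu}|z|^2$ is plurisubharmonic.

$D$ satisfies $(S)$ if there are $r_0,C_0>0$ such that, for each $\xi\in\partial D$, there is a holomorphic function $S_\xi$ on $B(\xi,r_0)$ with no zeros in $D$, and with $S_\xi(\xi)=0$, $|S_\xi'(\xi)|=1$, $|S_\xi|\le C_0$.
\end{definition}

The first condition is D. Catlin's quantitative form of finite type. The second says that $D$ is touched from outside by pieces of complex hypersurfaces of uniform size. We assume no sign for $\Re S_\xi$, and the hypersurface may meet $\partial D$ at other points than $\xi$.

\begin{proposition}\label{classes}
Let $D\subset\C^n$ be bounded, smooth and pseudoconvex.
\begin{enumerate}
\item[(i)] {\rm(Catlin)} If $D$ is of finite type, then $(W_\mu)$ holds for some $\mu$. If $n=2$ and the type is $2m$, then $(W_{2m})$ holds.
\item[(ii)] If $D$ is locally $\C$-convexifiable and of type $2m$, then $(W_{2m})$ and $(S)$ hold.
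\item[(iii)] If $D$ has a defining function $|f_1|^2+\dots+|f_N|^2-1$, with the $f_j$ holomorphic near $\overline D$, then $D$ is of finite type and $(S)$ holds.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{four}
Every bounded, smooth, pseudoconvex domain of type at most $4$ in $\C^2$ satisfies $(S)$.
\end{proposition}

Convexifiability at a real-analytic point of type four was proved by M. Kol\'a\v r \cite{Ko} under an additional assumption on the model domain. Proposition \ref{four} has a weaker conclusion, but it needs no such assumption and is uniform in the boundary point.

\subsection{Notations.}
We write $A\lesssim B$ if $A\le CB$ for some constant $C>0$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Unnumbered constants may change from line to line. As in \cite{NT}, we put $\tilde g_D=\tanh^{-1}e^{g_D}$. On a bounded $\mathcal C^2$-smooth domain, one has the classical estimate (see \cite[(3)]{NT})
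\begin{equation}\label{real}
|G_D(z,w)|\asymp\min\Bigl\{\frac1{|z-w|^{2n-2}},\frac{\delta(z)\delta(w)}{|z-w|^{2n}}\Bigr\}.
\end{equation}

\subsection{The ratio of the Green functions.}
Our main result is the following.

\begin{theorem}\label{ratio}
Let $D\subset\C^n$ be a bounded, $\mathcal C^2$-smooth, pseudoconvex domain satisfying $(W_\mu)$ and $(S)$. Then there is $C>0$ such that
\begin{equation}\label{main}
\frac{g_D(z,w)}{G_D(z,w)}\le C|z-w|^{2(n-\mu)},\quad z,w\in D,\ z\ne w.
\end{equation}
\end{theorem}

By Proposition \ref{classes}(ii), this contains the theorem of Nikolov and Thomas. The rest of Propositions \ref{classes} and \ref{four} gives the new cases.

\begin{corollary}\label{cases}
Let $D\subset\C^n$ be a bounded, smooth, pseudoconvex domain of finite type.
\begin{enumerate}
\item[(i)] If $(S)$ holds, then \eqref{main} holds for some $\mu$. This applies to all the domains of Proposition \ref{classes}(iii).
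\item[(ii)] If $n=2$, the type is $2m$ and $(S)$ holds, then \eqref{nt} holds.
\item[(iii)] If $n=2$ and the type is $2m\le4$, then \eqref{nt} holds.
\end{enumerate}
\end{corollary}

For example, (i) applies to $\{|z_1|^2+|z_2^2-z_3^3|^2+|z_3|^8<1\}$. At $(1,0,0)$, the curve $(1,t^3,t^2)$ has normalized order of contact $8$, while nonsingular curves have order of contact at most $6$. Since complex lines compute the type of a $\C$-convex domain \cite[Proposition 6]{NPZ}, this domain is not locally $\C$-convexifiable.

We obtain Theorem \ref{ratio} together with the following extension of \cite[Theorem 4]{NT}.

\begin{theorem}\label{growth}
Under the hypotheses of Theorem \ref{ratio}, there is $c>0$ such that, for all $z,w\in D$,
\begin{equation}\label{gr}
\tilde g_D(z,w)\ge\frac\mu2\log\left[\Bigl(1+c\frac{|z-w|}{\delta(z)^{1/\mu}}\Bigr)\Bigl(1+c\frac{|z-w|}{\delta(w)^{1/\mu}}\Bigr)\right].
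\end{equation}
\end{theorem}

Both theorems come from separate estimates in the argument and in the pole. Only the estimate in the pole needs $(S)$.

\begin{theorem}\label{onepoint}
Let $D\subset\C^n$ be a bounded, $\mathcal C^2$-smooth, pseudoconvex domain satisfying $(W_\mu)$. There is $C>0$ such that, for $z\ne w$,
\begin{equation}\label{argu}
|g_D(z,w)|\le\min\Bigl\{C+\log\Bigl(1+\frac{\delta(z)^{1/\mu}}{|z-w|}\Bigr),\ \frac{C\delta(z)}{|z-w|^\mu}\Bigr\}.
\end{equation}
If $D$ also satisfies $(S)$, then
\begin{equation}\label{pole}
|g_D(z,w)|\le\min\Bigl\{C+\log\Bigl(1+\frac{\delta(w)^{1/\mu}}{|z-w|}\Bigr),\ \frac{C\delta(w)}{|z-w|^\mu}\Bigr\}.
\end{equation}
\end{theorem}

\subsection{Sharpness of the results.}
In $\C^2$ the type is attained by nonsingular curves. So the following variant of \cite[Proposition 10]{NT} shows that the exponent in Corollary \ref{cases}(ii), (iii) is optimal.

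\begin{proposition}\label{sharp}
Let $D\subset\C^n$ be bounded and smooth. If a nonsingular complex curve has order of contact at least $2m$ with $\partial D$, then $g_D(z,w)/G_D(z,w)\gtrsim|z-w|^{2(n-2m)}$ along a sequence of pairs with $|z-w|\to0$.
\end{proposition}

Our second main result shows that $(S)$ cannot be dropped.

\begin{theorem}\label{slow}
Let $P$ be a real homogeneous polynomial of degree $2m$ on $\C$ such that
\begin{equation}\label{rays}
P(ce^{3\pi i/4m})+P(ce^{-3\pi i/4m})<0\quad\text{for some }c\in\C.
\end{equation}
Let $D\subset\C^2$ be a bounded domain, given near $0$ by
$$
\Re z_1>P(z_2)+o(|z_1|+|z_2|^{2m}).
$$
Then there is $\alpha\in(0,1)$ such that, for each fixed $z\in D$,
$$
|g_D(z,(t,0))|\gtrsim t^\alpha\quad\text{as }t\to0^+.
$$
\end{theorem}

Condition \eqref{rays} holds, with $c=1$, for the Kohn--Nirenberg polynomial $|z|^8+\frac{15}7|z|^2\Re z^6$ \cite{KN}, and for the polynomials $|z|^6+a|z|^2\Re z^4$, $1<a<\frac95$, of J.E. Forn\ae ss \cite{Fo}. Those examples were designed to rule out regular holomorphic support and peak functions. Theorem \ref{slow} gives an obstruction for plurisubharmonic functions.

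\begin{corollary}\label{threshold}
For each $m\ge3$, there are a bounded pseudoconvex domain $D\subset\C^2$ of type $2m$, with smooth real-algebraic boundary, and $\eps>0$, such that for each $z\in D$,
$$
\frac{g_D(z,w)}{G_D(z,w)}\gtrsim\delta(w)^{-\eps}\quad\text{and}\quad\frac{g_D(z,w)}{g_D(w,z)}\gtrsim\delta(w)^{-\eps}
$$
as $w$ tends to a certain boundary point along the normal. Thus \eqref{nt} holds on all bounded, smooth, pseudoconvex domains of type $2m$ in $\C^2$ if and only if $m\le2$.
\end{corollary}

E. Bedford and J.-P. Demailly \cite{BD} showed that $g_D$ need not be symmetric. On the domains above it is not even symmetric up to a bounded factor. We do not determine the best $\alpha$ in Theorem \ref{slow}, and we do not claim that $(S)$ is necessary for \eqref{main}.

Section \ref{secprop} proves the three propositions, and Section \ref{secslow} proves Theorem \ref{slow} and Corollary \ref{threshold}. Theorem \ref{onepoint} is proved in Section \ref{secone}, independently of those two sections. Theorems \ref{ratio} and \ref{growth} are deduced from it in Section \ref{secmain}.

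\section{Proofs of Propositions \ref{classes}, \ref{four}, and \ref{sharp}}\label{secprop}

\begin{proof}[Proof of Proposition \ref{classes}]
(i) These are \cite[Theorem 9.2]{Cat1} and \cite[Theorem 3.1]{Cat2}.

(ii) Through each boundary point of a $\C$-convex domain passes a complex hyperplane which misses the domain \cite{APS}. Pulling these hyperplanes back by finitely many embeddings $\Phi$, we get $(S)$.

For $(W_{2m})$ we use the support functions of \cite{DF2}, in the local form given in \cite[proof of Theorem 7]{NT}: each boundary point has a neighborhood $U$ such that, for $\xi\in\partial D\cap U$, there are pluriharmonic functions $\psi_\xi$ with
$$
-C|z-\xi|\le\psi_\xi(z)\le-|z-\xi|^{2m},\quad z\in D\cap U.
$$
Let $\lambda$ be the upper semicontinuous regularization of
$$
\sup_\xi\bigl(t^{-1}\psi_\xi(z)+t^{-1/m}|z-\xi|^2\bigr).
$$
Then $\lambda\le\sup_{s\ge0}(s-s^m)\le1$, and $\lambda-t^{-1/m}|z|^2$ is plurisubharmonic. In a smaller neighborhood, taking $\xi$ nearest to $z$ gives $\lambda(z)\ge-C$ when $\delta(z)<t$. So $\lambda_t=(\lambda+C)/(1+C)$ works.

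(iii) A compact real-analytic hypersurface contains no germ of a complex curve \cite{DF1}, hence is of finite type \cite{DA}. The function $1-\sum_jf_j(z)\overline{f_j(\xi)}$ vanishes at $\xi$, and has no zeros in $D$ by the Cauchy--Schwarz inequality. Its differential at $\xi$ is $-\partial\sum|f_j|^2$, which is bounded away from $0$ on $\partial D$. Normalizing it gives $(S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
All constants and neighborhoods below are uniform in $\xi\in\partial D$. We use the standard normal coordinates (cf. \cite[Section 1]{Cat2}). After a translation, a unitary map and a substitution $z_1\mapsto z_1+\sum_{k=2}^4c_kz_2^k$, we have $\xi=0$, and $D$ is given near $0$ by $\Re z_1>\phi(\Im z_1,z_2)$, where $\phi(0)=0$, $d\phi(0)=0$ and
$$
\phi(0,z)=P(z)+O(|z|^5).
$$
Here $P$ is a real polynomial of degree at most $4$ without harmonic terms. Write
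$$
L:=P_{z\bar z}=a+2\Re(bz)+L_2(z),
$$
where $a\ge0$ and $L_2$ is a real quadratic form, and let $\|L_2\|=\max_{|z|=1}|L_2|$. The type assumption means that $P\ne0$. By compactness, $a+|b|+\|L_2\|\ge2c_0>0$.

If $a$ exceeds a fixed positive number, then $\phi(0,z)\ge0$ on a fixed disc, and $S_\xi=z_1$ works. So we may assume that $a$ is small.

{\bf Step 1.} We perturb $L$ to a nonnegative polynomial. The Levi condition at the boundary points with $\Im z_1=0$ gives $\phi_{z\bar z}(0,z)\ge-C|\phi_z(0,z)|$. Hence, near $0$,
$$
L(z)\ge-C|z|(a+|b||z|+|z|^2).
$$
Taking $|z|=r$ and $bz=-|b|r$, we get $|b|r\lesssim a+r^2$ for all small $r$. Therefore $|b|\lesssim\sqrt a$, and $L(z)\ge-C|z|(a+|z|^2)$ near $0$.

Let $0<\eta\le\min\{1,c_0/2\}$. Choose $r=r(\eta)$ so that $L\ge-\frac\eta2(a+|z|^2)$ for $|z|\le r$. If $a$ is small enough in terms of $\eta$, this gives $L_2\ge-\frac34\eta|z|^2$ on $|z|=r$, hence on $\C$. We may also assume that $2|b|\le\eta r/4$ and $a+|b|\le c_0$. Then $L\ge-\eta|z|^2$ for $|z|\ge r$, so $L+\eta(a+|z|^2)\ge0$ on all of $\C$.

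A nonnegative quadratic polynomial on $\R^2$ is a sum of three squares of affine functions:
$$
L+\eta(a+|z|^2)=\sum_{j=1}^3(\alpha_j+\Re(\beta_jz))^2,\quad\alpha_j\in\R,\ \beta_j\in\C.
$$
Comparing terms, $\sum\alpha_j^2=(1+\eta)a$ and $C\ge\sum|\beta_j|^2\ge\|L_2\|-\eta\ge c_0/2$.

{\bf Step 2.} Consider one of the squares. After a rotation it is $(\alpha+\beta x)^2$, with $\beta$ real and $z=x+iy$. It is the $z\bar z$-derivative of
$$
x^2\Bigl(2\alpha^2+\frac43\alpha\beta x+\frac13\beta^2x^2\Bigr)+\eps\bigl(\alpha^2(y^2-x^2)+\beta^2(x^4-6x^2y^2+y^4)\bigr),
$$
the second term being harmonic. The first term is $\asymp\alpha^2x^2+\beta^2x^4$, and $6x^2y^2\le18x^4+y^4/2$. So for a small absolute constant $\eps>0$, the whole expression is $\asymp\alpha^2|z|^2+\beta^2|z|^4$.

Summing over $j$, we find a polynomial $Q$ of degree at most $4$ with
$$
Q_{z\bar z}=L+\eta(a+|z|^2),\qquad c_1N\le Q\le CN,\quad N:=a|z|^2+|z|^4,
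$$
where $c_1>0$ does not depend on $\eta$. Now fix $\eta\le c_1/2$.

The polynomial $P+\eta(a|z|^2+|z|^4/4)-Q$ is harmonic, so it equals $\Re q$ for a holomorphic polynomial $q$ of degree at most $4$ with $q(0)=0$. We have $|\Re q|\lesssim N$, hence $|q|\lesssim N$ by taking Fourier coefficients on circles. Also $P-\Re q\ge c_1N/2$. On a fixed small disc, therefore,
$$
\phi(\Im q(z),z)-\Re q(z)\ge\frac{c_1}2N-C|z|^5-C|q|(|q|+|z|)\ge0.
$$
Thus $S_\xi=z_1-q(z_2)$ has no zeros in $D$ near $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\gamma$ parametrize the curve, with $\gamma(0)$ the point of contact, and let $\nu$ be the inner normal there. For a small fixed $\eps>0$ and all small $t>0$, the disc $\lambda\mapsto\gamma(\lambda)+t\nu$, $|\lambda|<2\eps t^{1/2m}$, lies in $D$, and $\delta\asymp t$ on it. Let $w$ and $z$ be the images of $0$ and $\eps t^{1/2m}$. Then $g_D(z,w)\le-\log2$ and $|z-w|^{2m}\asymp t$, and we conclude by \eqref{real}.
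\end{proof}

\section{Proofs of Theorem \ref{slow} and Corollary \ref{threshold}}\label{secslow}

Let $P$ satisfy \eqref{rays}. Set $A=\max_{|c|=1}|P(c)|$ and
$$
\Omega=\{\Re z_1>P(z_2)\},\qquad\Lambda_t(z)=(tz_1,t^{1/2m}z_2),\quad t>0.
$$
The dilations $\Lambda_t$ preserve $\Omega$. With principal branches of powers, put $\Psi(\eta,c)=(1/\eta,c\eta^{-1/m})$. Then
\begin{equation}\label{psi}
\Psi(\eta,c)\in\Omega\ \text{ if }\Re\eta>A|c|^{2m},\qquad\Psi(R\eta,c)=\Lambda_{1/R}\Psi(\eta,R^{-1/2m}c).
\end{equation}

We first show that $\Omega$ carries no negative plurisubharmonic function with the homogeneity of a Poisson kernel. A compactness argument will then give a definite gain at each scale.

\begin{lemma}\label{liouville}
There is no negative plurisubharmonic function $u\not\equiv-\infty$ on $\Omega$ with $u\circ\Lambda_t=u/t$ for all $t>0$.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a function.

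{\bf Step 1.} On the right half-plane, $\eta\mapsto u(1/\eta,0)$ is negative, subharmonic and positively homogeneous of degree one. Unless it is identically $-\infty$, it is therefore convex. Being bounded above, it is then constant on vertical lines. So $u(1/\eta,0)=-a\Re\eta$ for some $a\in(0,\infty]$.

Fix $c\in\C$. Put $\beta=A|c|^{2m}$ and $f(\eta)=u(\Psi(\eta,c))$ for $\Re\eta>\beta$. By \eqref{psi}, homogeneity and upper semicontinuity,
$$
\limsup_{R\to\infty}R^{-1}f(\beta+Re^{i\theta})\le-a\cos\theta,\quad|\theta|<\pi/2.
$$
Consider the half-disc $\{|\eta-\beta|<R,\ \Re\eta>\beta\}$. Since $f<0$, the value $f(\eta)$ is at most the integral of $f$ over the semicircle against harmonic measure. The density of that measure with respect to $d\theta$, multiplied by $R$, tends to $\frac2\pi(\Re\eta-\beta)\cos\theta$. By Fatou's lemma,
$$
f(\eta)\le-a(\Re\eta-\beta).
$$
If $a=\infty$, then $u=-\infty$ on an open set, which is impossible. So we may normalize $a=1$.

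The function $v=u+\Re(1/z_1)$ is plurisubharmonic on $\Omega\cap\{z_1\ne0\}$, and
\begin{equation}\label{vbound}
v(z_1,0)=0,\qquad v(z)\le A|z_2|^{2m}/|z_1|^2.
\end{equation}
Indeed, the inequality has just been proved when $\Re z_1>A|z_2|^{2m}$, and it follows from $u<0$ at the other points.

{\bf Step 2.} For $|c|=1$, put $q_\pm=P(ce^{\pm3\pi i/4m})$. We claim that if $q_++q_-<0$, then
\begin{equation}\label{diverge}
x^{-1}v(x,cx^{3/2m})\to-\infty\quad\text{as }x\to0^+.
\end{equation}
The function $F(\zeta)=v(\zeta,c\zeta^{3/2m})$ is subharmonic on
$$
G=\{\zeta=re^{i\theta}:0<r<r_1,\ |\theta|<\pi,\ \cos\theta>r^2P(ce^{3i\theta/2m})\},
$$
where $r_1$ is small, and $F\le Ar$ by \eqref{vbound}. At a point of $\partial G$ with $0<r<r_1$, we have $\cos\theta=r^2P(ce^{3i\theta/2m})$. Hence $\theta=\pm\pi/2+O(r^2)$ there, and
$$
\limsup F\le r^{-1}\cos\theta=r(q_\pm+O(r^2)).
$$
Let $\eps=-(q_++q_-)/(2\pi)>0$, and consider the harmonic function
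$$
k(\zeta)=\eps\Re(\zeta\log\zeta)+\tfrac12(q_+-q_-)\Im\zeta.
$$
At the same boundary points, $k=r(q_\pm+\eps\pi/2+o(1))$ as $r\to0$. So $\limsup(F-k)\le0$ there, if $r_1$ is small. This also holds at $\zeta=0$.

Next, $\Re(\zeta-\zeta^2)>0$ on $\overline G\setminus\{0\}$: it is at least $r/2-r^2$ if $\cos\theta\ge1/2$, and at least $r^2/2-Ar^3$ otherwise. For large $C$, we thus have $\limsup(F-k)\le C\Re(\zeta-\zeta^2)$ on all of $\partial G$, including the arc $r=r_1$. The maximum principle gives $F(x)\le\eps x\log x+Cx$ for $0<x<r_1$. This proves \eqref{diverge}.

{\bf Step 3.} For small $x>0$, the sub-mean value inequality gives
$$
0=x^{-1}v(x,0)\le\frac1{2\pi}\int_0^{2\pi}x^{-1}v(x,e^{i\psi}x^{3/2m})\,d\psi.
$$
The integrand is at most $A$ by \eqref{vbound}. By \eqref{rays} and \eqref{diverge}, it tends to $-\infty$ on an arc. This contradicts Fatou's lemma.
\end{proof}

We shall use the standard compactness theorem: a sequence of nonpositive plurisubharmonic functions on a domain either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{loc}$ to a plurisubharmonic function (see \cite[Theorem 3.2.12]{Ho}). It implies that, for a compact subset $K'$ of the domain and all such functions $u$,
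\begin{equation}\label{harnack}
\int_{K'}|u|\le C|u(z)|,
\end{equation}
with $C$ independent of $u$ and locally uniform in $z$.

Let
$$
K=\{\Psi(\eta,c):|\eta-2|\le1,\ A|c|^{2m}\le1/2\},\qquad J_u(t)=t\int_K|u\circ\Lambda_t|.
$$
The set $K\subset\Omega$ is compact, and $(1/2,0)$ is an interior point of it.

\begin{lemma}\label{gain}
There is $T>2$ such that $J_u(T)\ge3J_u(1)$ for every nonpositive plurisubharmonic function $u\not\equiv-\infty$ on $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{harnack}, $J_u(t)\asymp t\,|\max_{\Lambda_tK}u|$, uniformly in $u$ and $t$. We first show that
\begin{equation}\label{mono}
J_u(s)\le CJ_u(t),\quad0<s\le t.
\end{equation}
By scaling, we may take $t=1$ and $s=1/R$. Let $M=|\max_{\Lambda_{1/R}K}u|$ and $A|c|^{2m}\le1/2$. By \eqref{psi}, $u(\Psi(\cdot,c))$ is subharmonic on $\{\Re\eta>1/2\}$, and is at most $-M$ on $\{|\eta-2R|\le R\}$. The maximum principle gives
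$$
u(\Psi(\eta,c))\le M\max\Bigl\{-1,\frac1{\log5}\log\Bigl|\frac{\eta-2R}{\eta+2R-1}\Bigr|\Bigr\}.
$$
For $|\eta-2|\le1$, the right hand side is at most $-M/(CR)$. This proves \eqref{mono}.

If the lemma fails, there are $T_j\to\infty$ and $u_j$ with $J_{u_j}(T_j)<3J_{u_j}(1)$. By \eqref{mono}, $J_{u_j}\asymp J_{u_j}(1)$ on $[1,T_j]$. Compose $u_j$ with $\Lambda_{\sqrt{T_j}}$ and multiply it by a constant, so that $J_{u_j}\asymp1$ on $[T_j^{-1/2},T_j^{1/2}]$. A subsequence converges in $L^1_{loc}$ to a plurisubharmonic function $u\le0$ with $J_u\asymp1$ on $(0,\infty)$. In particular, $t\,u\circ\Lambda_t\le-1/C$ on $K$ for all $t>0$.

The upper semicontinuous regularization of $\sup_{t>0}t\,u\circ\Lambda_t$ is plurisubharmonic and lies between $u$ and $0$. It is negative in the interior of $K$, hence on all of $\Omega$. It has the homogeneity which Lemma \ref{liouville} excludes.
\end{proof}

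\begin{proof}[Proof of Theorem \ref{slow}]
Each compact subset of $\Omega$ lies in $\Lambda_t^{-1}D$ for all small $t$. We claim that there is $t_0>0$ such that $\Lambda_tK\subset D$ for $t\le Tt_0$, and
\begin{equation}\label{step}
J_u(Tt)\ge2J_u(t),\quad0<t\le t_0,
\end{equation}
for all nonpositive plurisubharmonic $u\not\equiv-\infty$ on $D$. Otherwise, take counterexamples $u_j$ at scales $t_j\to0$. Normalize $u_j\circ\Lambda_{t_j}$ to have integral $-1$ over $K$. A subsequence converges in $L^1_{loc}(\Omega)$ to a plurisubharmonic $u\le0$ with $J_u(1)=1$ and $J_u(T)\le2$, contrary to Lemma \ref{gain}.

Now let $u=g_D(\cdot,(t,0))$, with $t$ small. Since $\Lambda_{2t}(1/2,0)=(t,0)$, the function $u\circ\Lambda_{2t}$ is bounded above, on a fixed ball in $K$ centered at $(1/2,0)$, by the Green function of that ball. So $J_u(2t)\gtrsim t$.

Choose $k$ with $t_0<2tT^k\le Tt_0$. By \eqref{step},
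$$
J_u(2tT^k)\gtrsim2^kt\gtrsim t^\alpha,\qquad\alpha=1-\frac{\log2}{\log T}.
$$
The sets $\Lambda_sK$, $t_0\le s\le Tt_0$, lie in a fixed compact set $K'\subset D$. Hence $\int_{K'}|u|\gtrsim t^\alpha$, and \eqref{harnack} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
For $m\ge3$, let $P(z)=|z|^{2m}+\frac m2|z|^2\Re z^{2m-2}$. Then $P_{z\bar z}\ge\frac m2|z|^{2m-2}$. Since $\sin s\ge2s/\pi$ on $[0,\pi/2]$,
$$
P(e^{3\pi i/4m})+P(e^{-3\pi i/4m})=2-m\sin\frac{3\pi}{2m}\le-1.
$$
Put $\psi(z)=P(z)+|z|^{2m+2}$ and
$$
D=\{|z_1|^2-\Re z_1+\psi(z_2)<0\}=\{|z_1-\tfrac12|^2+\psi(z_2)<\tfrac14\}.
$$
The set $\{\psi<1/4\}$ is bounded and star-shaped, so $D$ is a bounded domain. At a critical point of $\psi$, the vanishing of the radial derivative gives $\psi=-|z|^{2m+2}/m\ne1/4$. So $\partial D$ is smooth. The defining function is plurisubharmonic, and strictly so where $z_2\ne0$. The boundary points with $z_2=0$ have type $2m$.

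Fix $z\in D$, and let $w=(t,0)$, $t\to0^+$. Theorem \ref{slow} gives $|g_D(z,w)|\gtrsim t^\alpha$. On the other hand, $|G_D(z,w)|\lesssim t$ by \eqref{real}, and $|g_D(w,z)|\lesssim t$ by \eqref{argu} and Proposition \ref{classes}(i). So we can take $\eps=1-\alpha$. The last assertion now follows from Corollary \ref{cases}(iii).
\end{proof}

\section{Proof of Theorem \ref{onepoint}}\label{secone}

From now on, $R=\diam D$ and $h=-g_D(\cdot,w)$. Note that
\begin{equation}\label{trivial}
0\le h(z)\le\log(R/|z-w|).
\end{equation}

We shall use the usual gluing lemma. Let $u\in PSH(D)$, let $V\subset D$ be open, and let $v\in PSH(V)$ satisfy $\limsup_{\zeta\to p}v(\zeta)\le u(p)$ for all $p\in D\cap\partial V$. Then replacing $u$ by $\max\{u,v\}$ on $V$ gives a plurisubharmonic function on $D$. When $u=g_D(\cdot,w)$ and $v\le0$, it follows that $v\le u$ on $V$, provided that either $w\notin\overline V$, or $w\in V$ and $v\le\log|\cdot-w|+O(1)$.

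We begin by turning $(W_\mu)$ into barriers with linear decay. They take the place of Lipschitz plurisubharmonic peak functions, such as those of \cite{FS} in $\C^2$. The iteration is modelled on the box argument used for the boundary Harnack principle.

\begin{lemma}\label{barrier}
There is $C>0$ such that, for $z\in D$ and $0<r\le R$, there is a plurisubharmonic function $\varphi_{z,r}:D\to[-1,0]$ which equals $-1$ outside
$$
E=\{\zeta\in D:|\zeta-z|\le r,\ \delta(\zeta)\le r^\mu\}
$$
and satisfies $\varphi_{z,r}(z)\ge-C\delta(z)/r^\mu$.
\end{lemma}

\begin{proof}
It is enough to treat small $r$ and $\delta(z)\le r^\mu$. Let $\varphi$ be the upper envelope of the nonpositive plurisubharmonic functions on $D$ which are at most $-1$ on the open set $D\setminus E$. Its regularization belongs to this family. So $\varphi$ is the largest member of the family, and $\varphi\ge-1$.

Near $\partial D$, the function $\rho=-\delta$ is $\mathcal C^2$ with bounded second derivatives. Since $-\log\delta$ is plurisubharmonic, the Levi form $\mathcal L_\rho$ is nonnegative on $\ker\partial\rho$. Therefore $\mathcal L_\rho(X)\ge-C|X||\partial\rho(X)|$ for all $X\in\C^n$. For small $s,t>0$, put $f=\rho/t+s\rho^2/t^2$. On $\{\delta<t\}$ we have $f\le0$ and
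\begin{equation}\label{levi}
\mathcal L_f(X)\ge-\frac Ct|X||\partial\rho(X)|+\frac{2s}{t^2}|\partial\rho(X)|^2\ge-\frac{C'}s|X|^2.
\end{equation}

Let $p\in D$ with $\delta(p)\le t/2$, and let $V=\{\zeta\in D\cap B(p,s):\delta(\zeta)<t\}$. By compactness of $\partial D$, a weight $\lambda_t$ as in $(W_\mu)$ is defined on $V$, with a uniform constant $c$. By \eqref{levi}, for small $s$ the function
$$
v(\zeta)=\frac{f(\zeta)}{1-s}+\frac{2t^{2/\mu}}{cs^2}(\lambda_t(\zeta)-1)-\frac{|\zeta-p|^2}{s^2}
$$
is plurisubharmonic on $V$. Its three terms are nonpositive. At each point of $D\cap\partial V$, the first or the last term tends to $-1$. Moreover,
\begin{equation}\label{center}
|v(p)|\le\frac1{2(1-s)}+\frac{2t^{2/\mu}}{cs^2}.
\end{equation}

For $k\ge0$, put $t_k=2^{-k}r^\mu$ and $s_k=(1-2^{-1/(2\mu)})2^{-k/(2\mu)}r$, so that $\sum s_k=r$. Let
$$
E_k=\Bigl\{\zeta\in D:|\zeta-z|\le\sum_{j\ge k}s_j,\ \delta(\zeta)\le t_k\Bigr\},\qquad M_k=\sup_{E_k}|\varphi|.
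$$
For $p\in E_{k+1}$, construct $V$ and $v$ with $s=s_k$, $t=t_k$. Then $D\cap\overline V\subset E_k\subset E$. Gluing and the extremality of $\varphi$ give $M_kv\le\varphi$ on $V$. Since $t_k^{2/\mu}/s_k^2\asymp2^{-k/\mu}$, it follows from \eqref{center} that
$$
M_{k+1}\le\tfrac12\bigl(1+C2^{-k/(2\mu)}\bigr)M_k.
$$
Hence $M_k\lesssim2^{-k}$. Finally, choose $k$ with $t_{k+1}<\delta(z)\le t_k$. Then $z\in E_k$, so $|\varphi(z)|\lesssim\delta(z)/r^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onepoint}, \eqref{argu}]
Let $r=|z-w|+\delta(z)^{1/\mu}$, and set
$$
u(\zeta)=\log\frac{|\zeta-w|}{2r}+\log2\sum_{j\ge0,\ 2^jr\le R}\varphi_{z,2^jr}(\zeta).
$$
If $|\zeta-z|\le r$, then $u(\zeta)\le0$. If $2^{k-1}r<|\zeta-z|\le2^kr$ with $k\ge1$, then the first term is at most $k\log2$, and $k$ terms of the sum equal $-1$. So $u\le0$ on $D$, and therefore $u\le g_D(\cdot,w)$. At $z$, the sum is at least $-C\sum2^{-j\mu}$. This proves the first bound in \eqref{argu}.

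Now let $0<r<|z-w|$, and suppose that $\delta(z)<r^\mu$. Put
$$
V=\{\zeta\in D\cap B(z,r):\delta(\zeta)<r^\mu\},\qquad M=\sup_Vh.
$$
By upper semicontinuity, $g_D(\cdot,w)\ge-M$ on $D\cap\partial V$, and $\varphi_{z,r/2}=-1$ near that set. Gluing gives $M\varphi_{z,r/2}\le g_D(\cdot,w)$ on $V$, so $h(z)\le CM\delta(z)/r^\mu$. In particular,
\begin{equation}\label{decay}
h(z)\le C\frac{\delta(z)}{r^\mu}\sup_{D\cap B(z,r)}h,\quad0<r<|z-w|;
\end{equation}
this is trivial when $\delta(z)\ge r^\mu$.

For $r=|z-w|/2$, the first bound in \eqref{argu} shows that $M\le C$. This gives the second bound when $\delta(z)<r^\mu$. When $\delta(z)\ge r^\mu$, the second bound follows directly from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onepoint}, \eqref{pole}]
By \eqref{trivial}, we may assume that $d=\delta(w)$ is smaller than a fixed constant. Let $\xi$ be the boundary point nearest to $w$, and let $S=S_\xi$. After a translation and a unitary map, $\xi=0$ and $w=(d,0,\dots,0)$.

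We work in a ball $B(0,r_1)$. The constants in Steps 1 to 3 are independent of $w$, and of $r_1$ as long as it is small. We fix $r_1$ in Step 4, and the upper bound for $d$ after that.

{\bf Step 1.} \emph{The range of $S$.} The hypersurface $\{S=0\}$ misses $D$, so it is tangent to $\partial D$ at $0$. Multiplying $S$ by a unimodular constant, we get $S=\zeta_1+O(|\zeta|^2)$. Write $S=x+iy$ and $\zeta'=(\zeta_2,\dots,\zeta_n)$. Then $(S,\zeta')$ are coordinates on a neighborhood of uniform size, in which $D=\{x>\phi(y,\zeta')\}$. Here $\phi(0)=0$, $d\phi(0)=0$, and the $\mathcal C^2$ norm of $\phi$ is uniformly bounded.

The points with $S=0$ lie outside $D$, so $\phi(0,\zeta')\ge0$, and hence $\phi(y,\zeta')\ge-C|y|(|y|+|\zeta'|)$. We obtain
\begin{equation}\label{sector}
\delta(\zeta)\le C|S(\zeta)|,\quad\Re S(\zeta)\ge-C|\zeta||S(\zeta)|,\quad\zeta\in D\cap B(0,r_1).
\end{equation}
Let $\beta=1-1/(2\mu)$, and fix $\theta_0$ with $\pi/2<\theta_0<\pi/(2\beta)$. For small $r_1$, \eqref{sector} gives $|\arg S|\le\theta_0$. Since $\sigma:=S(w)=d+O(d^2)$, we have on $D\cap B(0,r_1)$
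$$
|S+\bar\sigma|\asymp|S|+d,\qquad H:=\Re\bigl((S+d)^{-\beta}\bigr)\asymp(|S|+d)^{-\beta}.
$$

{\bf Step 2.} \emph{A competitor away from the hypersurface.} Put
$$
V=\{\zeta\in D\cap B(0,r_1):|\zeta|^{2\mu}<|S(\zeta)|+d\},\qquad b=\sup_{D\setminus V}h.
$$
Since $w\in V$, the number $b$ is finite. Let $f=(S-\sigma)/(S+\bar\sigma)$. By \eqref{sector}, on $V$,
$$
\log|f|\le\frac{|f|^2-1}2=-\frac{2\Re\sigma\Re S}{|S+\bar\sigma|^2}\le\frac{Cd|\zeta|}{|S|+d}\le C_1dH.
$$
So $\log|f|-C_1dH-b$ is plurisubharmonic on $V$, is at most $-b$, and has a logarithmic pole at $w$. By gluing, it is at most $g_D(\cdot,w)$.

By \eqref{sector}, both $|f-1|$ and $dH$ are $\lesssim d/\delta$ on $V$. Hence there is $C_2\ge1$ such that
\begin{equation}\label{deep}
h(\zeta)\le\frac{Cd}{\delta(\zeta)}+b\quad\text{if }\zeta\in D,\ \delta(\zeta)\ge C_2d.
\end{equation}
(For $\zeta\notin V$, this holds by the definition of $b$.)

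{\bf Step 3.} \emph{Iteration over the scales.} Let
$$
M(r)=\sup\{h(\zeta):\zeta\in D,\ |\zeta|\ge r\},
$$
with $M(r)=0$ if the set is empty. By \eqref{decay}, there is $C_3\ge1$ such that
\begin{equation}\label{shallow}
h(\zeta)\le C_3\frac{\delta(\zeta)}{r^\mu}M(r/2)\quad\text{if }|\zeta|\ge r>2d.
\end{equation}
Put $\eps=2^{-\mu-1}/C_3$ and $\tau=(C_2d/\eps)^{1/\mu}$. For small $d$, we have $4d\le\tau\le d^{1/(2\mu)}$.

Let $|\zeta|\ge r\ge\tau$. We apply \eqref{deep} if $\delta(\zeta)\ge\eps r^\mu$, and \eqref{shallow} otherwise. This gives
$$
M(r)\le\max\Bigl\{\frac{Cd}{r^\mu}+b,\ 2^{-\mu-1}M(r/2)\Bigr\},\quad r\ge\tau.
$$
Also $M(\tau/2)\le C+b$. Indeed, \eqref{deep} covers the points with $\delta(\zeta)\ge C_2d$. The first bound in \eqref{argu} covers the others, because $|\zeta-w|\ge\tau/4$ and $\delta(\zeta)\le\tau^\mu$ there. By induction over the intervals $[2^{k-1}\tau,2^k\tau]$, $k\ge0$, we get
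\begin{equation}\label{allscales}
M(r)\le\frac{C_4d}{r^\mu}+b,\quad r\ge\tau/2.
\end{equation}

{\bf Step 4.} \emph{The estimate $b\lesssim d$.} Let $\zeta\in D\setminus V$ and $r=|\zeta|$.

Suppose first that $r<r_1$. Then $|S(\zeta)|+d\le r^{2\mu}$. So $r\ge\tau$, and $\delta(\zeta)\le Cr^{2\mu}$ by \eqref{sector}. From \eqref{shallow} and \eqref{allscales},
$$
h(\zeta)\le Cr^\mu M(r/2)\le Cd+C_5r_1^\mu b.
$$
We now fix $r_1$ so small that $C_5r_1^\mu\le1/2$.

Suppose next that $r\ge r_1$. Here we use a logarithmic barrier, as in \cite{Ch,NT}. Let $r_2=r_1^2/R$, and take $d$ so small that $\tau\le r_2$. Gluing on $D\cap\{|\cdot|>r_2\}$ and then using \eqref{allscales}, we get
$$
h(\zeta)\le M(r_2)\frac{\log(R/|\zeta|)}{\log(R/r_2)}\le\frac12M(r_2)\le Cd+\frac b2.
$$

The two cases together give $b\le Cd+b/2$. Since $b$ is finite, $b\lesssim d$.

We can now conclude. If $\delta(z)\ge C_2d$, then $h(z)\le C$ by \eqref{deep}. Otherwise we use the first bound in \eqref{argu}. Either way, the first bound in \eqref{pole} follows. If $|z|\ge\tau$, then $|z-w|\le2|z|$, and the second bound follows from \eqref{allscales}. If $|z|<\tau$, then $d/|z-w|^\mu\gtrsim1$, and the second bound follows from the first.
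\end{proof}

\section{Proofs of Theorems \ref{ratio} and \ref{growth}}\label{secmain}

Let $z\ne w$, and put
$$
r=|z-w|,\qquad x=\delta(z)/r^\mu,\qquad y=\delta(w)/r^\mu.
$$
As in \cite{Ca,Ch,NT}, we combine the estimate in the pole with a barrier at the argument. By \eqref{pole}, $h\lesssim y$ on $D\cap B(z,r/2)$. So \eqref{decay} gives $h(z)\lesssim xy$. Together with Theorem \ref{onepoint}, this yields
\begin{equation}\label{product}
h(z)\lesssim\min\{x,y,xy\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ratio}]
By \eqref{trivial}, $h(z)\lesssim r^{2-2\mu}$. Hence, by \eqref{product} and \eqref{real},
\[
|g_D(z,w)|\lesssim\min\{r^{2-2\mu},xy\}\asymp r^{2(n-\mu)}|G_D(z,w)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
{\bf Case 1.} $\min\{x,y\}\ge1$.

The logarithmic bounds in Theorem \ref{onepoint} give
$$
\tilde g_D(z,w)\ge e^{-h(z)}\gtrsim\min\{x,y\}^{-1/\mu}.
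$$
The right hand side of \eqref{gr} is at most $\mu c\min\{x,y\}^{-1/\mu}$. So \eqref{gr} holds for small $c$.

{\bf Case 2.} $\min\{x,y\}<1$.

Let $X=\min\{x,1\}\min\{y,1\}$. By \eqref{product}, $h(z)\lesssim X\le1$. Hence, for some $c'>0$,
$$
e^{2\tilde g_D(z,w)}=1+\frac2{e^{h(z)}-1}\ge1+\frac{c'}X.
$$
For $0<c\le1$, we have $(1+cx^{-1/\mu})^\mu\le1+Cc/\min\{x,1\}$, and likewise for $y$. Therefore
$$
(1+cx^{-1/\mu})^\mu(1+cy^{-1/\mu})^\mu\le1+\frac{C'c}X,
$$
and \eqref{gr} holds as soon as $c\le c'/C'$.
\end{proof}

\end{document}
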